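\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{fact}[definition]{Fact}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\tO{\tilde O}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\od}{od}
\DeclareMathOperator{\logit}{logit}

\title{The complete intersection theorem for $r$-wise $t$-intersecting uniform families with large $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl conjectured that for $k\le (r-1)n/r$ a largest $r$-wise $t$-intersecting family of $k$-subsets of an $n$-set is obtained by taking all sets that miss at most $i$ points of a fixed $(t+ri)$-set, for a suitable $i$. For $r\ge3$ this was recently proved when $2k\le n+t+r-3$. We prove the conjecture in the whole range $k\le (r-1)n/r$ whenever $t\ge(\log n)^{C}$. For every sufficiently large $t$ and arbitrary $n$, we prove it for $k\le(1-1/r-e^{-t^{\gamma}})n$. Here $C$ and $\gamma>0$ depend only on $r$. In both cases we determine the extremal families.
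\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and write $\binom{[n]}{k}$ for the collection of its $k$-subsets.

\begin{definition}
A family $\hf\subset\binom{[n]}{k}$ is $r$-wise $t$-intersecting if any $r$ of its members, not necessarily distinct, have at least $t$ points in common. The largest size of such a family is denoted by $g(n,k,r,t)$.
\end{definition}

The basic examples are the \emph{Frankl families}
\[
\ha_i=\Big\{F\in\binom{[n]}{k}\colon |[t+ri]\setminus F|\le i\Big\},\qquad 0\le i\le\frac{n-t}{r}.
\]
The first of them, $\ha_0$, is the $t$-star.

\begin{conjecture}[Frankl \cite{F77}, cf. \cite{FW25}]\label{conj}
For $r\ge2$ and $1\le t\le k\le (r-1)n/r$,
\begin{equation}\label{eq-conj}
g(n,k,r,t)=\max_i|\ha_i|.
\end{equation}
\end{conjecture}

For $r=2$ this follows from the Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK}. The case $t=1$ is due to Frankl \cite{F76}. Frankl and Wang \cite{FW25} showed that the star is optimal for $n\ge(2.5t)^{1/(r-1)}(k-t)+k$. In \cite{FW26}, which is the starting point of this paper, they found the exact range of optimality of the star for $r=3$ and $t\ge42$.

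Very recently the non-uniform version of the conjecture was settled in \cite{FWYZ,Ma,KS}, and the following was proved for uniform families.

\begin{theorem}[Ma \cite{Ma}, Kupavskii--Shubin \cite{KS}]\label{thm-known}
Conjecture \ref{conj} holds for $r\ge3$ and $2k\le n+t+r-3$. Moreover \cite{Ma}, every extremal family is then isomorphic to some $\ha_i$.
\end{theorem}

Ma also proved \eqref{eq-conj} for $k\le(\frac12+\eta)n$ with a small $\eta=\eta(r,t)>0$, and for all $k\le(r-1)n/r$ when $t\le r/180$. In the latter case the star is optimal.

The proofs of Theorem \ref{thm-known} use the fact that the complements of two members can cover the rest of the ground set. This fails for larger $k$. The problem also changes its nature as $k$ approaches $(r-1)n/r$. For $k=(r-1)n/r$ and $t=o(\sqrt n)$, almost all of the families $\ha_i$ have density $\frac12+o(1)$, although they are far from one another. We measure the distance from this critical point by
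\[
s=(r-1)n-rk+t .
\]
Thus $k\le(r-1)n/r$ means $s\ge t$. Our main result is as follows.

\begin{theorem}\label{thm-main}
For every $r\ge3$ there are $\gamma>0$ and $t_0$ with the following property. If $t_0\le t\le k\le(r-1)n/r$ and $n\le s\exp(t^{\gamma})$, then
\[
g(n,k,r,t)=\max_i|\ha_i|,
\]
and every extremal family is isomorphic to some $\ha_i$.
\end{theorem}

Two special cases follow at once. The first places no further restriction on $k$, and the second places no upper bound on $n$.

\begin{corollary}
For every $r\ge3$ there is $C$ such that Conjecture \ref{conj} holds for all $k$ whenever $n\ge3$ and $t\ge(\log n)^C$.
\end{corollary}

\begin{corollary}
For $r\ge3$ and $t\ge t_0$, Conjecture \ref{conj} holds whenever $k\le\big(1-\frac1r-e^{-t^\gamma}\big)n$.
\end{corollary}

We outline the proof. After taking complements, a Frankl family becomes a ball $\{G\colon|G\cap[\ell]|\le a\}$ with $ra=\ell-t$. We work with $r$ families at once and measure each by the real radius of a smoothed ball of the same weight. We then delete points one at a time, giving each deleted point to exactly one of the families. A random choice shows that this can be done so that the sum of the radii never falls below $\ell-t-o(1)$. Eventually the families can be shown to be close to balls. Finally we undo the deletions. Because $r\ge3$, closeness to balls passes to the preceding step without deteriorating. So the original family is close to a Frankl family, and a local inequality gives the exact result.

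Comparison with a ball of the same weight is the usual form of Harper's theorem for biased measures \cite{BL}. The deletion step is modelled on Bobkov's two-point induction \cite{Bob} and on Borell's proof of the Ehrhard inequality \cite{Bor}. The local inequality follows the bootstrapping scheme of Ellis, Keller and Lifshitz \cite{EKL}. For recent work at the critical density on neighbouring problems see \cite{CLL,EMC}.

\section{Tools of the Proofs}

We work with complements, so we shift to the right. A family $\hg$ is \emph{shifted} if replacing a point of a member by a larger point outside that member always gives a member. Sets $G_1,\ldots,G_r\subset[N]$ form a \emph{covering tuple} if
\begin{equation}\label{eq-cover}
\sum_{j=1}^r|G_j\cap[i]|>i-t\qquad\text{for all }i\in[N].
\end{equation}
In particular, this holds if their union misses fewer than $t$ points.

\begin{proposition}[Frankl \cite{F87}]\label{prop-shift}
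Repeated shifting turns the family of complements of an $r$-wise $t$-intersecting uniform family into a shifted family of the same size, no $r$ members of which form a covering tuple.
\end{proposition}

Put $\od p=p/(1-p)$ and $\logit p=\log\od p$. The next lemma is a version of Frankl's shadow theorem \cite{F91}.

\begin{lemma}\label{lem-shadow}
Let $0<p<1$ and $\ha\subset\binom{[N]}{a}$. Suppose that each $A\in\ha$ satisfies $|A\cap[i]|\ge p(i+1)$ for some $i\le N$. Then the shadow of $\ha$ satisfies $|\partial\ha|\ge(\od p)|\ha|$.
\end{lemma}

\begin{proof}
If $a\ge p(N+1)$, then double counting gives $|\partial\ha|\ge\frac{a}{N-a+1}|\ha|$, which suffices. Otherwise $i<N$ for every member. Apply induction on $N$ to the members avoiding $N$ and to the link of $N$, and add the two inequalities.
\end{proof}

Let a ground set be divided into two parts. We define a random pair $(G,G')$ independently in the two parts. In each part, choose uniformly two disjoint \emph{cores} of given densities $p_0,p_0'$. Extend them, uniformly and independently, to sets of given densities $p,p'$. Let $\varrho$ be the larger of the two values of
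\[
\frac{\od p_0\,\od p_0'}{\sqrt{\od p\,\od p'}} .
\]

\begin{lemma}\label{lem-corr}
Let $\Pr(G\in\ha)=\varphi$, $\Pr(G'\in\hb)=\beta$ and $P=\Pr(G\in\ha,\,G'\in\hb)$.
\begin{itemize}
\item[(i)] $|P-\varphi\beta|\le\varrho\sqrt{\varphi(1-\varphi)\beta(1-\beta)}$.
\item[(ii)] If $\varrho\le2/3$ and the densities $p,p'$ lie in $[\varepsilon,1-\varepsilon]$, then $P\le C\varphi^{1/2+c}\beta^{1/2}$, where $c,C>0$ depend only on $\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
For nested uniform sets of sizes $a\le b$ in $[N]$, the averaging operator acts on functions of pure degree $d$ with squared singular value
\[
\prod_{i<d}\frac{(a-i)(N-b-i)}{(b-i)(N-a-i)}\le\Big(\frac{\od(a/N)}{\od(b/N)}\Big)^d .
\]
Disjointness is containment in the complement. So the operator of $(G,G')$ is a composition of three such operators in each part, and it has norm at most $\varrho^d$ in total degree $d$. This gives (i).

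On a slice of density in $[\varepsilon,1-\varepsilon]$, every function of degree at most $d$ satisfies $\|f\|_4\le C^d\|f\|_2$ (Lee and Yau \cite{LY}; see \cite{FKMW}). By Minkowski's inequality this also holds on a product of two slices, with a larger $C$. By duality, the part of $\one_\ha$ of degree at most $d$ has $2$-norm at most $C^d\varphi^{3/4}$. Hence $P\le(C^d\varphi^{3/4}+\varrho^d\varphi^{1/2})\beta^{1/2}$. Take $d$ to be a small multiple of $\log(1/\varphi)$.
\end{proof}

Let $\Psi$ be the standard normal distribution function. We need the usual quantile inequality, cf. \cite{KMT,MZ}.

\begin{fact}\label{fact-quant}
Let $X$ be hypergeometric with variance $\sigma^2$, written as an increasing function of a standard normal variable $\zeta$. Then $|X-\E X-\sigma\zeta|\le C(1+\zeta^2)$ for an absolute constant $C$.
\end{fact}

Indeed, $X$ is distributed as a sum of independent Bernoulli variables \cite{VM}. For large $\sigma$ and $|\zeta|\le c\sigma$, the inequality follows from Cram\'er's theorem for bounded summands \cite{Fel}. Otherwise it follows from Bernstein's inequality.

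For $E\subset\mathbb R^d$, define $z(E)$ by requiring the standard Gaussian measure of $E$ to be $\Psi(z(E))$.

\begin{theorem}[Borell \cite{Bor}, cf. \cite{BH}]
Let $v_j>0$ satisfy $\sum v_j\ge1$ and $v_j-\sum_{i\ne j}v_i\le1$ for all $j$. Then $z(\sum v_jE_j)\ge\sum v_jz(E_j)$ for all Borel sets $E_j\subset\mathbb R^d$ of positive measure.
\end{theorem}

\begin{corollary}\label{cor-borell}
Suppose that each $v_j>0$ is at most the sum of the others, and that $\sum v_jz(E_j)>-R$, where $R>0$. Then $\sum v_jE_j$ contains a point of norm less than $R$.
\end{corollary}

\begin{proof}
Otherwise $z(\lambda\sum v_jE_j)\le-(1+o(1))\lambda R$ as $\lambda\to\infty$. This contradicts the theorem with coefficients $\lambda v_j$.
\end{proof}

We also use the inequalities of Hoeffding and Kolmogorov for sampling without replacement. Finally, we use Freedman's inequality \cite{Fr}. It states that a martingale starting at $0$, with increments bounded by $b$ and total conditional variance at most $V$, reaches $h$ with probability at most $\exp(-h^2/(2V+2bh))$.

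\section{Some structural lemmas}

From now on $r$ is fixed, $t$ is large, and $n,k$ are as in Theorem \ref{thm-main}. By Theorem \ref{thm-known} we may assume that $2k\ge n+t$. Put
\[
A_0=\sqrt{c_0\log t},\qquad D=t^{c_1},\qquad\Lambda=t^\gamma .
\]
Here $c_0,c_1,\gamma$ are chosen in this order, each sufficiently small in terms of $r$ and the preceding ones.

The positive constants $c,C$, and those implicit in $O$, $\Theta$, $\lesssim$ and $\asymp$, depend only on $r$. The symbols $\Theta$ and $\asymp$ preserve signs. The symbol $\tO$ hides a bounded power of $\Lambda$, so we may assume $\tO(1)\le D^{1/10}$. A term $o(1)$ is bounded by a function of $t$ that tends to zero, uniformly in $n$, $k$ and the families. Expressions with a removable singularity are extended by continuity.

For $0<\alpha<1$, the numbers
\[
y=\frac1{1+\alpha+\cdots+\alpha^{r-1}},\qquad x=y\alpha^{r-1}
\]
form a \emph{conjugate pair}, and we write $y=y^*(x)$. We have $(1-y)/(1-x)=\alpha$ and $\od x=\alpha^r\od y$. As $\alpha$ increases to $1$, $x$ increases and $y$ decreases to $1/r$. The function $y^*$ is smooth and $(y^*)'(1/r)=-1$.

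Suppose that $\alpha$ is bounded away from zero. Then $(y^*)'\asymp-1$ and $1-rx\asymp ry-1\asymp1-\alpha$. Moreover,
\begin{gather}
(r-1)x+y\le1-c(1-rx),\qquad x+(r-1)y\ge1+c(1-rx),\label{eq-gap}\\
\od x\,\od y\le\tfrac14,\qquad 2\sqrt{xy}+(r-2)y\ge1.\label{eq-odds}
\end{gather}
The third inequality follows from $\od x\od y=\alpha^r/(\alpha+\cdots+\alpha^{r-1})^2$ and the AM--GM inequality. The others follow from $1=y+y\alpha+\cdots+y\alpha^{r-1}$ and $r\ge3$.

Define
\[
\omega(p,z)=\frac{\log(1-p+pe^z)}{z}=\int_0^1\logit^{-1}(\logit p+\tau z)\,d\tau
\]
and
\[
\Omega(x,y)=\omega(x,\logit y-\logit x)=\omega(y,\logit x-\logit y).
\]
Both functions are smooth and have positive partial derivatives. For a conjugate pair, $\Omega(x,y)=1/r$.

Since $2k\ge n+t$, we have $s\le(r-2)(n-k)$, and so $t+s/(r-1)<n$. Hence exactly one conjugate pair $(x_0,y_0)$ satisfies $\ell_0+m_0=n$, where
\[
\ell_0=\frac{t}{1-rx_0},\qquad m_0=\frac{s}{ry_0-1}.
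\]
Then $n-k=x_0\ell_0+y_0m_0$, and $2k\ge n+t$ becomes $(r-2)x_0\ell_0\ge(2y_0-1)m_0$. As $s\ge t$, the corresponding $\alpha$ is bounded away from zero. Put
\[
\delta_0=t/\ell_0,\qquad \mu_0=\logit y_0-\logit x_0 .
\]
The hypothesis of Theorem \ref{thm-main} gives $\delta_0\asymp s/m_0\ge e^{-\Lambda}$.

Next we define radii. Split $[\ell+m]$ into the \emph{left part} $[\ell]$ and the \emph{right part}, and let $\theta\ge0$. A $K$-set $G$ has \emph{level} $b=|G\cap[\ell]|$ and \emph{weight} $w(G)=e^{-\theta b}$. Level $b$ has total weight
\[
\pi(b)=e^{-\theta b}\binom\ell b\binom m{K-b}.
\]
The \emph{ball} of radius $a$ consists of the sets of level at most $a$. Its weight is denoted by $\Pi(a)$.

Let $Z$ be a normal variable of variance $T=\Lambda^2$, with mean chosen so that $\E e^{-\mu_0Z}=\mu_0/(1-e^{-\mu_0})$. Let $\chi$ be its distribution function, and put
\[
\Phi(v)=\sum_b\pi(b)\chi(v-b).
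\]
The \emph{radius} of a family $\hg$ of $K$-sets is the number $u\in[-\infty,\infty]$ with $\Phi(u)=w(\hg)$. With $u$ we associate
\[
x=u/\ell,\qquad y=(K-u)/m,\qquad\mu=\logit y-\logit x-\theta .
\]
We call $u$ \emph{admissible} if $t\le\ell\lesssim te^\Lambda$, $m\gtrsim\ell$, and $\theta$, $x-x_0$, $y-y_0$ are all $O(1/D)$. Then $\mu=\mu_0+O(1/D)$. We abbreviate $\pi(\lfloor u\rfloor)$ to $\pi$, and put
\[
f(z)=\frac{e^{\mu_0z}-1}{1-e^{-\mu_0}} .
\]

\begin{lemma}\label{lem-local}
Let $u$ be admissible, let $v=u+O(1)$, and let $a=u+O(1)$ be an integer.
\begin{itemize}
\item[(i)] We have $\Phi'(u)\asymp\pi$. If $p(b)$ is one of $1$, $\frac b\ell$, $1-\frac b\ell$, $\frac{K-b}m$, $1-\frac{K-b}m$, then
\[
\sum_bp(b)\pi(b)\chi'(v-b)=p(u)\Phi'(u)e^{\mu(v-u)}\big(1+\tO(1/\ell)\big).
\]
\item[(ii)] $\Phi(v)=\Pi(a)+(f(v-a)+o(1))\pi(a)$.
\item[(iii)] $\sum_b\pi(b)\,|\chi(v-b)-\one_{b\le v}|\,(1+|b-v|)\,e^{O(|b-v|/D)}=\tO(\pi)$.
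\end{itemize}
\end{lemma}

\begin{proof}
For (ii) we consider the sum $\sum\pi(b)(\chi(v-b)-\one_{b\le a})$. By log-concavity, $\pi(b)\le\pi(a)e^{O(|b-a|)}$. So in all three sums the terms with $|b-u|>CT$ contribute $O(e^{-T}\pi)$, and $e^{-T}=o(\ell^{-2})$. For the other terms,
\[
\pi(b)=\pi(a)e^{\mu(b-a)}\big(1+\tO(1/\ell)\big)\asymp\pi e^{\mu_0(b-a)} .
\]
Markov's inequality gives $\chi(-z)\lesssim e^{-\mu_0z}$, and (iii) follows. By Poisson summation, up to errors $O(e^{\mu v-T})$,
\[
\sum_be^{\mu b}\chi'(v-b)=e^{\mu v}\E e^{-\mu Z},\qquad
\sum_be^{\mu b}(\chi(v-b)-\one_{b\le a})=\frac{e^{\mu v}\E e^{-\mu Z}}{\mu}-\frac{e^{\mu a}}{1-e^{-\mu}} .
\]
The function $\mu^{-1}\log\E e^{-\mu Z}$ is linear in $\mu$ with slope $T/2$. Hence $\E e^{-\mu Z}=e^{o(\mu)}\mu/(1-e^{-\mu})$, which gives (i) and (ii).
\end{proof}

Let $\hg$ be shifted, with admissible radius $u$ and density $\varphi(b)$ on level $b$. Let $w_i$ be the weight of its members containing $i$. The numbers $w_i$ are non-decreasing within each part. Define the non-negative quantities
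\[
W=\frac1\pi\sum_b\pi(b)(\varphi(b)-\one_{b\le u})(b-u),\qquad
I^-=\frac1{\pi\ell}\sum_{i\le\ell}(w_\ell-w_i),\qquad
I^+=\frac1{\pi m}\sum_{i>\ell}(w_i-w_{\ell+1}).
\]
For a point $q$, let $\hg^0=\{G\in\hg\colon q\notin G\}$ and $\hg^1=\{G\setminus\{q\}\colon q\in G\in\hg\}$. These are shifted families on the remaining points, which keep their division into two parts. Let $u^0,u^1$ be their radii for the same $\theta$.

\begin{lemma}\label{lem-step}
\begin{itemize}
\item[(i)] If $q=\ell$, there is a number $d\le1+\tO(1/\ell)$ with $I^-+W/\ell\lesssim d+\tO(1/\ell)$ and
\[
u^\iota=u-\iota+d\big(\iota-\omega(x,\mu d)+\tO(1/\ell)\big)\qquad(\iota=0,1).
\]
\item[(ii)] If $q=\ell+1$, there is a number $d$ with $I^++W/m\lesssim d+\tO(1/m)$, $W/\ell\lesssim1-d+\tO(1/\ell)$ and
\[
u^\iota=u-d\big(\iota-\omega(y,-\mu d)+\tO(1/\ell)\big)\qquad(\iota=0,1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
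Let $\Phi^\iota$ be the function $\Phi$ for $\hg^\iota$, and put $F^\iota(v)=w(\hg^\iota)-\Phi^\iota(v)$. These functions do not depend on whether we regard $q$ as the last left point or as the first right point. We use both readings, each with its own $\ell,m,\pi,\varphi$.

In the first reading put $p(b)=b/\ell$. Then $\Phi^0(v)$ and $e^{-\theta}\Phi^1(v-1)$ arise from $\Phi(v)$ by inserting the factors $1-p(b)$ and $p(b)$, respectively. In the second reading the same holds for $\Phi^0(v)$ and $\Phi^1(v)$, with $p(b)=(K-b)/m$. Writing $U=\sum\pi(b)(\varphi(b)-\chi(v-b))(b-v)$, we obtain in the two readings
\begin{align}
(1-p(v))e^{-\theta}F^1(v-1)-p(v)F^0(v)&=\pi I^-+U/\ell,\label{eq-left}\\
p(v)F^0(v)-(1-p(v))F^1(v)&=\pi I^++U/m.\label{eq-right}
\end{align}
A change of reading alters levels by at most one and weights by a bounded factor. So for $v=u+O(1)$, Lemma \ref{lem-local}(iii) gives $U\ge(cW-\tO(1))\pi$ in both readings.

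The radius $u$ lies between $u^0$ and $u^1+1$ in case (i), and between $u^0$ and $u^1$ in case (ii). If $u^0-u^1>2$, then \eqref{eq-left} fails at $v=\min(u^0,u+2)$. If $u^0-u^1<-1$, then \eqref{eq-right} fails at $v=\max(u^0,u-2)$. Thus $u^0,u^1=u+O(1)$.

Put $d=1-(u^0-u^1)$ in case (i) and $d=u^0-u^1$ in case (ii). Taking $v=u^0$ in \eqref{eq-left} and \eqref{eq-right} gives the stated bounds on $d$.

Finally, let $(p,h)=(x,d)$ in case (i) and $(p,h)=(y,-d)$ in case (ii). The weights of the members avoiding and containing $q$ add up to $\Phi(u)$. By Lemma \ref{lem-local}(i), for some $p'=p+\tO(1/\ell)$,
\[
(1-p')\int_0^{u^0-u}e^{\mu z}dz+p'\int_0^{u^0+h-u}e^{\mu z}dz=0 .
\]
The solution is $u^0=u-h\,\omega(p',\mu h)$, which gives the formulas.
\end{proof}

\begin{lemma}\label{lem-tilt}
Let $\hg$ have admissible radius $u$.
\begin{itemize}
\item[(i)] If $\theta$ is replaced by $0$, the new radius is at least $u-o(1)$.
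\item[(ii)] If $W\lesssim\ell$ and $\theta$ is increased by $h\le c/\ell$, the radius changes by $O(h(W+\tO(1)))$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $\theta$ by $\theta+h$ and multiply all weights by $e^{hu}$. The new value of $w(\hg)-\Phi(u)$ is
\[
\sum_b\pi(b)\,(e^{-h(b-u)}-1)\,(\varphi(b)-\chi(u-b)).
\]
By Lemma \ref{lem-local}(iii), replacing $\chi(u-b)$ by $\one_{b\le u}$ changes this by $\tO(|h|\pi)$. For $h=-\theta$ all terms are then non-negative. For $0<h\le c/\ell$ their sum is $O(hW\pi)$. Now use Lemma \ref{lem-local}(i).
\end{proof}

\begin{definition}
A system consists of $\ell,m,\theta$ and shifted families $\hg_j\subset\binom{[\ell+m]}{K_j}$, $j\in[r]$, such that $\sum K_j=\ell+m-t+s$ and no sets $G_j\in\hg_j$ form a covering tuple.
\end{definition}

Choose $q\in\{\ell,\ell+1\}$ and $J\in[r]$. Replace $\hg_J$ by $\hg_J^1$ and every other $\hg_j$ by $\hg_j^0$. Restoring $q$ to the $J$-th set preserves \eqref{eq-cover}. So the result, with any value of $\theta$, is again a system. We call it a \emph{section}.

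Quantities belonging to $\hg_j$ carry the index $j$. For a system put
\[
\delta=\frac t\ell,\qquad\bar x=\frac{\ell-t}{r\ell},\qquad\bar y=\frac{m+s}{rm},\qquad B=\sum_ju_j-(\ell-t).
\]
Note that $\sum(x_j-\bar x)=B/\ell$ and $\sum(y_j-\bar y)=-B/m$. The system is \emph{$(Q,A)$-regular} if
\begin{gather}
\delta\ge\delta_0/2,\qquad|\delta-\delta_0|+\theta\lesssim1/D,\qquad|\bar y-y^*(\bar x)|\lesssim Q/\ell,\qquad|B|\lesssim Q,\nonumber\\
|x_j-\bar x|\le A/\sqrt\ell,\qquad|y_j-\bar y|\le A/\sqrt\ell\qquad(j\in[r]).\label{eq-tame}
\end{gather}
Only two choices are used. A system is \emph{fine} if it is $(D^3,A_0)$-regular, and \emph{coarse} if it is $(D\sqrt t,D)$-regular. In both cases $s/m\asymp\delta$. Hence $m\asymp s\ell/t\ge\ell$, and all radii are admissible.

\begin{lemma}\label{lem-split}
For a fine system there are integers $M_j\le|\hg_j|$ with the following property. Move the split to $\ell'=(1+z)\ell$, where $z=O(D/\sqrt t)$, and put $\theta=0$. Let $u_j(\ell')$ be the radius of a family of $M_j$ sets of size $K_j$, and let $B(\ell')=\sum u_j(\ell')-(\ell'-t)$. Then
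\[
u_j(\ell')=u_j+\frac{\ell'-\ell}{r}+o(\sqrt\ell),\qquad B(\ell')=B+\Theta(tz^2)+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-tilt}(i) we can choose $M_j$ with $u_j(\ell)=u_j+o(1)$. Moving the split one step to the right changes a radius $v$ to $v'$, where
\[
\Phi^0(v)+\Phi^1(v)=\Phi^0(v')+\Phi^1(v'-1).
\]
The last calculation in Lemma \ref{lem-step}, with $h=1$, gives $v'-v=\Omega(x,y)+\tO(1/\ell)$. The same step increases $\bar x$ by $\Theta(\delta/\ell)$ and $\bar y$ by $\Theta(\delta/m)$. So at the split $\ell'$ we have $r\Omega(\bar x,\bar y)-1=\Theta(\delta z)+O(D^3/\ell)$.

Suppose that, up to the current split, $|B(\ell')|\lesssim D^3$ and \eqref{eq-tame} holds with $A=2A_0$. By Taylor's formula, in one step $u_j(\ell')$ changes by $1/r+O(A_0/\sqrt\ell+\delta|z|)$, and $B(\ell')$ changes by $\Theta(\delta z)+O(D^3/\ell)$. Summation gives the two formulas. They in turn show that the supposition stays valid.
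\end{proof}

The main step of the proof is the following statement.

\begin{theorem}\label{thm-chain}
Suppose that a system has $\theta=0$, $\delta=\delta_0(1+o(1/D))$, $\bar y=y^*(\bar x)+(D^3+O(1))/\ell$, and $u_j=(\ell-t)/r+o(1)$ for all $j$. Then it starts a sequence of fine systems, each a section of the previous one, such that
\begin{itemize}
\item[(i)] $B\ge-o(1)$ throughout, and each radius changes by $O(1)$ in each step;
\item[(ii)] the last system has $\delta\ge1/(2D)$, $W_j\le D^7$ and $I_j^\pm\le D^6/t$ for all $j$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm-chain}}

We begin with a rough upper bound for $B$.

\begin{lemma}\label{lem-rough}
A fine or coarse system has $B\lesssim\Lambda/\delta+D^2$ if $\ell\le t^{3/2}$, and $B\lesssim\Lambda\sqrt t$ in all cases.
\end{lemma}

\begin{proof}
Put $N=\ell+m$, $Q=D\sqrt t$, $q_j=K_j/N$ and $a_j=\lfloor u_j\rfloor-1$. By Lemmas \ref{lem-tilt}(i) and \ref{lem-local}(ii), $\hg_j$ has at least as many members as the ball of radius $a_j$. So its density is at least $\ell^{-1}\exp(-O(\delta^2\ell+D^2))$. Put
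\[
h(i)=\sum_jq_ji-i+t=t\Big(1-\frac iN\Big)+\frac{si}N\ge\max(t,c\delta i).
\]
Call a $K_j$-set $G$ \emph{usual} if $|G\cap[i]|\ge q_ji-h(i)/(2r)$ for all $i>\ell^2$. Usual sets satisfy \eqref{eq-cover} for $i>\ell^2$. By Hoeffding's inequality the other sets have density $O(\ell^2e^{-ct^2})$, which is negligible in both cases below.

\medskip\noindent{\bf Case 1.} $\ell\le t^{3/2}$.

By Taylor's formula, $\sum\Omega(x_j,y_j)=1+O(Q/\ell)$. Choose $x_j'=x_j+O(Q/\ell)$ so that the numbers $\Omega_j=\Omega(x'_j,y_j)$ sum to $1$. Since $D/\sqrt\ell=o(\delta)$, we have $\mu_j':=\logit y_j-\logit x_j'\asymp\delta$.

Fix $j$. Let $P_i$ be the product measure with bias $x_j'$ on $[i]$ and $y_j$ elsewhere. The number of $K_j$-sets with $|G\cap[i]|=a$ equals
\[
y_j^{-K_j}(1-y_j)^{K_j-N}\,e^{\mu_j'(a-\Omega_ji)}\,P_i\big(|G\cap[i]|=a,\ |G|=K_j\big).
\]
We have $P_i(|G|=K_j)\lesssim N^{-1/2}$ for every $i$. For $(i,a)=(\ell,a_j)$ the displayed probability is at least $c(\ell N)^{-1/2}e^{-O(Q^2/\ell)}$. Therefore at most $C\sqrt\ell\,e^{O(Q^2/\ell)-\mu_j'b}|\hg_j|$ sets satisfy $|G\cap[i]|\le a_j+\Omega_j(i-\ell)-b$.

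Take $b=C(\Lambda+Q^2/\ell)/\delta$ with $C$ large. Then some usual $G_j\in\hg_j$ satisfies the opposite inequality for all $i\le\ell^2$. These sets do not form a covering tuple, so $\sum a_j-\ell-rb<-t$. Thus $B\lesssim\Lambda/\delta+D^2\lesssim\Lambda\sqrt t$.

\medskip\noindent{\bf Case 2.} $\ell>t^{3/2}$.

Put $H=t^{1/4}$, $V(i)=i(N-i)/N$, $v_j=\sqrt{q_j(1-q_j)}$ and $M=\min(N,\ell^2)$. We have
\[
z_j:=\frac{u_j-q_j\ell}{v_j\sqrt{V(\ell)}}=O(H).
\]
By Fact \ref{fact-quant}, the density of $\hg_j$ is at least $\Psi(z_j-O(H^2/\sqrt\ell))$.

We use the dyadic construction of \cite{KMT}. Split $[N]$ into $[M]$ and the rest, and bisect $[M]$ repeatedly. Attach an independent standard normal variable $\zeta_I$ to each interval $I=I'\cup I''$ that is split. The counts $k_I=|G\cap I|$ of a uniform $K_j$-set $G$ can be generated from the top down, by taking $k_{I'}$ to be the hypergeometric quantile given by $\zeta_I$.

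For any prescribed $C'$, outside an event of probability $e^{-C'H^2}$ we have $|\zeta_I|\lesssim H$ and $|k_I-q_j|I||\lesssim H\sqrt{|I|}$ for all $I$. Fact \ref{fact-quant} then gives
\[
k_{I'}=\frac{|I'|}{|I|}k_I+v_j\sqrt{\frac{|I'||I''|}{|I|}}\,\zeta_I+O(H^2).
\]
Without the error term this recursion generates a Brownian bridge. Inherited errors contract under bisection, and an initial segment of $[M]$ is a union of $O(\Lambda)$ of the intervals. Hence
\begin{equation}\label{eq-kmt}
|G\cap[i]|=q_ji+v_jL_i(\zeta)+O(\Lambda H^2)\qquad(i\le M),
\end{equation}
where $L_i$ is a linear form of norm $\sqrt{V(i)}$ that does not depend on $j$.

Let $E_j$ be the set of those $\zeta$ for which \eqref{eq-kmt} holds with some usual $G\in\hg_j$. For large $C'$ we get $z(E_j)\ge z_j-O(H^2/\sqrt\ell)$. Also $\sum v_jz_j=(B-h(\ell))/\sqrt{V(\ell)}$ and $h(\ell)\asymp t$. Apply Corollary \ref{cor-borell} with $R=(h(\ell)-B+CH^2)/\sqrt{V(\ell)}$. It gives usual sets $G_j\in\hg_j$ with
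\[
\sum_j|G_j\cap[i]|-i+t\ge h(i)-R\sqrt{V(i)}-O(\Lambda H^2)\qquad(i\le M).
\]
By the AM--GM inequality, $h(i)\ge2\sqrt{V(i)ts/N}$. At $i=\ell$ this is an equality up to a factor $1+O(D^2/t)$, because $s/m=(t/\ell)(1+O(D/\sqrt t))$. If $B$ exceeds a large multiple of $\Lambda\sqrt t$, the right-hand side above is therefore at least $cBh(i)/t-O(\Lambda\sqrt t)>0$. This gives a covering tuple, a contradiction.
\end{proof}

We now describe the deletions. Let $(Q,A)$ be one of our two choices, and start with $\theta=0$ and
\begin{equation}\label{eq-track}
\bar y=y^*(\bar x)+\frac{Q+O(1)}{\ell}.
\end{equation}
If $\bar y<y^*(\bar x)+Q/\ell$, we take a section at $\ell+1$ and call this a \emph{right step}. Otherwise we take a section at $\ell$, a \emph{left step}. This rule preserves \eqref{eq-track}. After each step we put
\[
\theta=\kappa(\bar y-\bar y_{\rm start}),
\]
where $\kappa=\kappa(r)>0$ is small. Only the indices $J$ remain to be chosen. For a step, let $d_j$ be the number given by Lemma \ref{lem-step} for $\hg_j$. Writing $z^+=\max(z,0)$, put
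\[
\Gamma=\sum_jd_j^+\big(\delta(1-d_j)^++\theta+Q/\ell\big).
\]

\begin{proposition}\label{prop-descent}
Suppose that the initial system is $(Q,A/2)$-regular, has $\theta=0$, and satisfies \eqref{eq-track}. Suppose also that its value $B_0$ of $B$ lies in $[-1,Q/\sqrt D]$. Then the indices $J$ can be chosen so that
\begin{itemize}
\item[(i)] we reach a system with $\delta\ge\delta_0+1/D$ or $B\ge Q/\sqrt D$;
\item[(ii)] all systems up to that one are $(Q,A)$-regular and have $B\ge B_0-O(Q^2/t)-o(1)$;
\item[(iii)] the sum of $\Gamma$ over these steps is at most $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider one step from a regular system with $|B|\lesssim Q/\sqrt D$. For a left step put $(\varepsilon,\nu,z_j,\bar z)=(1,\ell,x_j,\bar x)$. For a right step put $(\varepsilon,\nu,z_j,\bar z)=(-1,m,y_j,\bar y)$. Let
\[
\xi=A/\sqrt\ell,\qquad\|d\|=\max_j|d_j|,\qquad\omega_j=\omega(z_j,\varepsilon\mu_jd_j),\qquad\bar\mu=\logit\bar y-\logit\bar x-\theta .
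\]
Since $\theta\lesssim\kappa\delta$, we have $\bar\mu\asymp\delta$. Let $\hat z$ and $\hat\mu$ be the averages of the $z_j$ and the $\mu_j$. They differ from $\bar z$ and $\bar\mu$ by $O(|B|/\ell+\xi^2)=o(Q/\ell)$.

We choose $J=j$ with probability
\[
p_j=\frac1r+z_j-\hat z+\varepsilon\tau_j .
\]
Here $\tau_j=C\xi\|d\|$ at one index where $d_j$ is largest, $\tau_j=-C\xi\|d\|$ at another index where $d_j$ is smallest, and $\tau_j=0$ elsewhere.

\medskip\noindent\emph{The expected change of $B$.} By Lemma \ref{lem-step}, before $\theta$ is updated, $B$ changes by
\[
\varepsilon\sum_jd_j\big(\one_{J=j}-\omega_j+\tO(1/\ell)\big).
\]
Expand $\omega_j$ around $(\hat z,\hat\mu)$ and use $\omega(p,0)=p$. This gives
\begin{equation}\label{eq-taylor}
p_j-\omega_j=\frac1r-\omega(\bar z,\varepsilon\bar\mu d_j)-d_j\psi_j(d_j)+\varepsilon\tau_j+o(Q/\ell).
\end{equation}
The functions $\psi_j$ come from the linear terms, so $\sum_j\psi_j\equiv0$ and $|\psi_j|,|\psi_j'|\lesssim\xi$. It follows that
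\[
\Big|\sum_jd_j^2\psi_j(d_j)\Big|\lesssim\xi\|d\|\big(\max_jd_j-\min_jd_j\big).
\]
For large $C$ the left-hand side is therefore at most $\sum d_j\tau_j$.

For the main term use $\Omega=1/r$ at the conjugate pair containing $\bar z$. By \eqref{eq-track}, this says that $1/r=\omega(\bar z,\varepsilon\mu^*)$ with $\mu^*=\bar\mu+\theta-\varepsilon\Theta(Q/\ell)$. Hence
\begin{equation}\label{eq-slack}
\varepsilon\Big(\frac1r-\omega(\bar z,\varepsilon\bar\mu d_j)\Big)\asymp\bar\mu(1-d_j)+\theta-\varepsilon\Theta(Q/\ell).
\end{equation}
Call a left step \emph{early} if $\theta\le CQ/\ell$, with $C$ large. Recall that $-\tO(1/\nu)\le d_j\le1+\tO(1/\ell)$. By \eqref{eq-taylor} and \eqref{eq-slack}, the expected change is at least $c\Gamma-\tO(\delta/\nu)$, with a further loss $O(Q/\ell)$ in an early step. The constant $c$ does not depend on $\kappa$.

The value of $\theta$ changes only in a right step, and then by $O(\kappa\delta/m)$. Passing to a section changes $W_j$ to $O(W_j+1)$. Lemma \ref{lem-step}(ii) gives $W_j\lesssim\ell$ and $W_j\lesssim md_j^+(1-d_j)^++\tO(1)$. So by Lemma \ref{lem-tilt}(ii) the update changes each radius by $O(\kappa\Gamma)+\tO(\delta/m)$. For small $\kappa$ we conclude that
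\begin{equation}\label{eq-sub}
\E\,\Delta B\ge c\Gamma-\tO(\delta/\nu)-O(Q/\ell)\one_{\rm early}.
\end{equation}

Until $\delta$ reaches $\delta_0+1/D$, the sum of $\delta/\nu$ is comparable to the total change of $\bar x$ and $\bar y$, which is $O(1/D)$. In an early step $1-\ell/\ell_{\rm start}\lesssim Q/t$. So the losses in \eqref{eq-sub} add up to at most a fixed number $E=O(Q^2/t)+\tO(1/D)$.

\medskip\noindent\emph{Stopping.} Stop as soon as the goal in (i) is reached, or one of the following occurs:
\[
\text{(a) } B<B_0-E-1/D,\qquad\text{(b) }\textstyle\sum\Gamma>QD^{-1/4},\qquad\text{(c) \eqref{eq-tame} fails.}
\]
By \eqref{eq-sub}, the final value of $B$ has expectation at least $B_0-E$. It is always at most $Q$. So (a) is avoided with probability at least $c/(DQ)$. It remains to show that (b) and (c) have probability $o(1/(DQ))$.

The process $B$ stays in an interval of length $O(Q/\sqrt D)$. By \eqref{eq-sub}, at any time the conditional expectation of the remaining sum of $\Gamma$ is $O(Q/\sqrt D)$. Also each $\Gamma$ is $O(1)$. Repeated use of Markov's inequality shows that (b) has probability at most $\exp(-cD^{1/4})$.

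For (c), consider the $2r$ processes $x_j-\bar x$ and $y_j-\bar y$. Before $\theta$ is updated, Lemma \ref{lem-step} gives
\[
(\nu-1)\,\Delta(z_j-\bar z)=z_j-\bar z+\frac1r-\one_{J=j}+d_j\big(\one_{J=j}-\omega_j+\tO(1/\ell)\big).
\]
The process of the other part changes by minus the last term, divided by the size of that part. Use \eqref{eq-taylor}, \eqref{eq-slack}, $|\hat z-\bar z|\le|B|/\nu$ and the bound for the update. Each increment is $O(1/\ell)$. Its conditional mean and variance are, respectively,
\[
O\Big(\frac{\Gamma+\xi\|d\|}{\ell}+\frac{Q}{\sqrt D\,\nu\ell}\Big)\qquad\text{and}\qquad O\Big(\frac1{\nu\ell}+\frac{\|d\|}{\ell^2}\Big).
\]

Since we stop at (b), the definition of $\Gamma$ gives $\sum\|d\|/\ell\le\sum\Gamma/Q+o(1)=o(1)$. Over the steps with $\ell\ge\ell_1$ we have $\sum1/(\nu\ell)\lesssim1/\ell_1$, because $m\asymp s\ell/t$. Also $Q\le A\sqrt t$. So over these steps the absolute values of the means add up to $o(A/\sqrt{\ell_1})$, and the variances add up to $O(1/\ell_1)$.

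Apply Freedman's inequality for each of the $O(\Lambda)$ dyadic values of $\ell_1$. It shows that (c) has probability $O(\Lambda e^{-cA^2})$. This is $o(1/(DQ))$ for both choices of $(Q,A)$, since $c_1$ and $\gamma$ are small compared with $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-chain}]
First we show that every fine system has $B<D^{5/2}$. Suppose not. Put $\theta=0$ and pass to shifted subfamilies of the sizes $M_j$ from Lemma \ref{lem-split}. Move the split to the right until \eqref{eq-track} holds with $Q=D\sqrt t$. This requires $z\asymp D/\sqrt t$. By Lemma \ref{lem-split} the new system has $D^{5/2}-o(1)\le B\lesssim D^3$, and Proposition \ref{prop-descent} applies with $(Q,A)=(D\sqrt t,D)$.

We reach a coarse system with $B\ge D^{5/2}-O(D^2)$ in which either $B\ge\sqrt{Dt}$ or $\delta\ge1/D$. Both possibilities contradict Lemma \ref{lem-rough}.

Now apply Proposition \ref{prop-descent} to the given system with $(Q,A)=(D^3,A_0)$. We get a sequence of fine systems satisfying (i), with $\sum\Gamma\le D^3$. By what we have just shown, it reaches $\delta\ge\delta_0+1/D$.

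Consider the steps with $\delta\ge\delta_0+1/(2D)$. They have $\theta\gtrsim1/D$, and at least $ct/D$ of them are left steps. A left step increases $y^*(\bar x)+Q/\ell$ by at least $c\delta/\ell$, while a right step increases $\bar y$ by $O(\delta/\ell)$. So runs of left steps have bounded length. Hence there is a right step followed by a left step, both with $\Gamma\lesssim D^4/t$. In both, $d_j\lesssim D^5/t$ for all $j$.

End the sequence at the system between these two steps. By Lemma \ref{lem-step}(i) it has $I_j^-\lesssim D^5/t$ and $W_j\lesssim D^6$. By Lemma \ref{lem-step}(ii) the preceding system has $I_j^+\lesssim D^5/t$.

For $i<i'$ in the same part, $w_{i'}-w_i$ is the weight of those members which leave the family when $i$ and $i'$ are exchanged. This does not increase on passing to a section at $\ell+1$. Moreover $w_{i'}-w_{\ell+2}\le w_{i'}-w_{\ell+1}$, and the update of $\theta$ changes weights by bounded factors. So $I_j^+\lesssim D^5/t$ holds in the last system as well.
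\end{proof}

\section{Proof of Theorem \ref{thm-main}}

A \emph{frame} for a fine system consists of integers $\ell',a_1,\ldots,a_r$ with
\[
|\ell'-\ell|\le\ell/\sqrt t,\qquad\sum a_j=\ell'-t,\qquad\Big|a_j-u_j-\frac{\ell'-\ell}r\Big|\le\sqrt\ell .
\]
When we use a frame, levels and balls refer to the split $\ell'$, and $\theta=0$. Suppose that $\hg_j$ misses $L_j\pi_j(a_j)$ sets of the ball of radius $a_j$, and has $S_j\pi_j(a_j)$ members outside it. We call $L=\sum L_j$ the \emph{loss} and $S=\sum S_j$ the \emph{surplus}.

\begin{lemma}\label{lem-exact}
There is $\eta=\eta(r)>0$ such that $L\le\eta$ implies $S\le L/2$. This remains true, for the same frame, if the $\hg_j$ are enlarged to shifted families without a covering tuple.
\end{lemma}

\begin{proof}
In this proof write $\ell,m$ for the sizes of the parts of the frame, and put $x_j=a_j/\ell$, $y_j=(K_j-a_j)/m$. All pairs $(x_j,y_j)$ are within $O(A_0/\sqrt\ell)+o(\delta)$ of one conjugate pair $(x,y)$ with $1-rx=\delta$. By symmetry it suffices to prove $S_1\lesssim L^{1+c}$.

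Let $\varphi_b$ be the density of $\hg_1$ on level $a_1+b$. By shiftedness and double counting it is non-increasing in $b$. Let $\beta_b$ be the sum over $j$ of the densities of the sets missing from $\hg_j$ on level $a_j-b$.

Let $1\le b=o(\ell)$ and $b'=(b-1)/(r-1)$. Write $b-1=b_2+\cdots+b_r$ with $b_j\in\{\lfloor b'\rfloor,\lceil b'\rceil\}$. We choose random sets $G_1,\ldots,G_r$ of levels $a_1+b,a_2-b_2,\ldots,a_r-b_r$. Their left parts are chosen pairwise disjoint, so they miss $t-1$ points. The sizes of their right parts add up to $m+s-1$. We take a random partition of the right part into cores of sizes $(1/r+o(1))m$ and extend the cores independently.

This is a covering tuple. So $G_1\in\hg_1$ forces $G_j\notin\hg_j$ for some $j$. Each pair $(G_1,G_j)$ has $\varrho\le\frac1{r-1}+o(1)$, and Lemma \ref{lem-corr}(ii) gives
\[
\varphi_b\lesssim(\beta_{\lfloor b'\rfloor}+\beta_{\lceil b'\rceil})^{1+c}.
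\]

Let $C_1,C_2$ be large constants. Put $b_*=\lceil\sqrt\ell/A_0\rceil$ if $\delta\sqrt\ell<C_1A_0$, and $b_*=\lceil C_2/\delta\rceil$ otherwise. In both cases $\pi_j(a_j\pm b)\asymp\pi_j(a_j)$ for $0\le b\le b_*$. Hence $\sum_{b\le b_*}\beta_b\lesssim L$, and
\begin{equation}\label{eq-near}
\sum_{1\le b\le b_*}\varphi_b\lesssim L^{1+c},\qquad\varphi_{b_*}\lesssim(L/b_*)^{1+c}.
\end{equation}
It remains to count the members of $\hg_1$ above level $a_1+b_*$.

\medskip\noindent{\bf Case 1.} $\delta\sqrt\ell<C_1A_0$.

The number of all $K_1$-sets is at most $\sqrt\ell\,e^{O(A_0^2)}\pi_1(a_1)$. For small $c_0$ this is at most $b_*^{1+c}\pi_1(a_1)$. Since $\varphi_b$ is non-increasing, \eqref{eq-near} finishes this case.

\medskip\noindent{\bf Case 2.} $\delta\sqrt\ell\ge C_1A_0$.

For a set $G$ let $G^-(i)=|G\cap(\ell-i,\ell]|$ and $G^+(i)=|G\cap(\ell,\ell+i]|$. Fix a small constant $c_2$. For $j\ge2$ we claim that some $G_j\in\hg_j$ of level $a_j$ satisfies, for all $i$,
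\[
G_j^-(i)\le(x_j+c_2\delta)i+\frac{b_*}{2r},\qquad G_j^+(i)\ge(y_j-c_2\delta)i-\frac{b_*}{2r}.
\]
Indeed, by Kolmogorov's inequality a uniform set of this level violates these conditions with probability
\[
O\Big(\sum_{h\ge0}\frac{2^h}{(c_2\delta2^h+b_*)^2}\Big)=O\Big(\frac1{c_2C_2}\Big),
\]
and it lies outside $\hg_j$ with probability at most $\eta$.

Let $G\in\hg_1$ have level $a_1+b$ with $b>b_*$. Then \eqref{eq-cover} fails for $G,G_2,\ldots,G_r$ at some point on one side of $\ell$. Put $X=y_1+c_2\delta$ and $Y=x_1-c_2\delta$. By \eqref{eq-gap}, for small $c_2$ and large $C_1$ there is an $i$ with
\[
G^-(i)\ge Xi+b-b_*/2\qquad\text{or}\qquad i-G^+(i)\ge(1-Y)i+b-b_*/2 .
\]
Take the members of level $a_1+b$ of the first kind. Delete a left point and add a right point in all possible ways. The resulting sets lie in $\hg_1$. By Lemma \ref{lem-shadow} on the reversed left part and double counting on the right part, the number of sets grows by a factor of at least $\od X/\od y_1\ge1+c\delta$. The term $b-b_*/2$ allows us to do this $b-b_*$ times.

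For members of the second kind, apply Lemma \ref{lem-shadow} to the complements of the right parts, and double counting to the left parts. The factor is now at least $\od x_1/\od Y\ge1+c\delta$. Consequently
\[
\varphi_b\,\pi_1(a_1+b)\le2(1+c\delta)^{-(b-b_*)}\varphi_{b_*}\pi_1(a_1+b_*).
\]
The sum over $b>b_*$ is $O(b_*\varphi_{b_*}\pi_1(a_1))$, and \eqref{eq-near} completes the proof.
\end{proof}

In the next three lemmas all systems belong to a sequence given by Theorem \ref{thm-chain}. The numbers $u_j(\ell')$ and $B(\ell')$ are those of Lemma \ref{lem-split}.

\begin{lemma}\label{lem-tight}
A frame with $L\le\eta$ satisfies
\begin{equation}\label{eq-tight}
L+S=o(1),\qquad\ell'-\ell=o(\ell/\sqrt t),\qquad a_j=u_j(\ell')+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-exact}, $S\le L/2$. So $u_j(\ell')\le a_j+O(1)$. By Lemma \ref{lem-split},
\[
\sum_j(u_j(\ell')-a_j)=B(\ell')\ge ct\Big(\frac{\ell'-\ell}{\ell}\Big)^2-o(1).
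\]
Thus $u_j(\ell')=a_j+O(1)$, and Lemma \ref{lem-local}(ii) gives $f(u_j(\ell')-a_j)\le S_j-L_j+o(1)$. We have $f(z)\ge f'(0)z$ and $f'(0)\asymp1$. Summing over $j$ gives $f'(0)B(\ell')\le-L/2+o(1)$, which proves the first two assertions. Now each $u_j(\ell')-a_j$ is at most $o(1)$, and their sum is at least $-o(1)$.
\end{proof}

\begin{lemma}\label{lem-last}
The last system has a frame with loss $o(1)$.
\end{lemma}

\begin{proof}
For the moment we keep the split and the weights of the system. Let $a_j$ be the largest integer such that the members of $\hg_j$ of level at least $a_j$ have weight at least $\pi_j/D$. Then $w(\hg_j)<\Pi_j(a_j)+\pi_j/D$. So $a_j\ge u_j-o(1)$ by Lemma \ref{lem-local}(ii). We claim that $\sum a_j\le\ell-t$.

Suppose not. Since $W_j\le D^7$, the members of $\hg_j$ with level in $[a_j,u_j+2D^8]$ have weight at least $\pi_j/(2D)$. Choose one of them, $G_j$, with probability proportional to its weight. Put $h=\lceil\sqrt t\rceil$ and call $(\ell-h,\ell+h]$ the \emph{window}. Since $\delta\ge1/(2D)$, the set $G_j$ has density at most $1/r-c\delta$ to the left of the window, and at least $1/r+c\delta$ to the right of it.

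Go through the points of the window. For each point and each $j$, choose a partner uniformly among the points of the same part that lie outside the window and have not yet been used for $j$. The density bounds survive the removal of $h$ points. We can therefore couple the $r$ choices as follows. For a left point, at most one $j$ has its partner in $G_j$. For a right point, at least one $j$ does.

Let $G_j'$ arise from $G_j$ by exchanging every window point with its partner. This permutation preserves weights and is independent of $G_j$. An exchange of $i<i'$ moves members of total weight $w_{i'}-w_i$ out of the family. Summing over the exchanges, we get
\[
\Pr(G_j'\notin\hg_j)\lesssim Dh(I_j^-+I_j^+)=o(1).
\]

Call a set of one of the above levels \emph{bad} if, for some $i\ge h$, it has more than $i/r$ points in $(\ell-i,\ell]$ or fewer than $i/r$ points in $(\ell,\ell+i]$. By Hoeffding's inequality the bad sets have weight at most $\exp(O(D^8)-c\sqrt t/D^2)\pi_j$. Since $\Pr(G'_j=G)\le2Dw(G)/\pi_j$ for every $G$, the set $G_j'$ is bad with probability $o(1)$.

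So in some outcome every $G_j'$ lies in $\hg_j$ and none is bad. Then, for every $i$, these sets have in total at most $i$ points in $(\ell-i,\ell]$ and at least $i$ points in $(\ell,\ell+i]$. Their levels add up to more than $\ell-t$, so they form a covering tuple. This proves the claim.

As $B\ge-o(1)$, we get $\sum a_j=\ell-t$ and $a_j=u_j+o(1)$. The sets of the ball of radius $a_j$ missing from $\hg_j$ have weight at most $\Pi_j(a_j)+\pi_j/D-\Phi_j(u_j)=o(\pi_j)$. Each of them weighs at least as much as a set of level $a_j$. So the frame $(\ell,a_1,\ldots,a_r)$ has loss $o(1)$.
\end{proof}

\begin{lemma}\label{lem-back}
If a system has a frame satisfying \eqref{eq-tight}, then the preceding system has a frame with loss $o(1)$.
\end{lemma}

\begin{proof}
Let $\hg_1,\ldots,\hg_r$ be the preceding system and $q$ the deleted point. We may assume that the section is $\hg_1^1,\hg_2^0,\ldots,\hg_r^0$. Let $(\ell',a_1,\ldots,a_r)$ be its frame, and let $X,Y$ be the left and right parts of this frame. Levels will refer to $X$. All but $o(\ell)$ points of $X$ lie to the left of $q$, and all but $o(\ell)$ points of $Y$ lie to the right of $q$. By shiftedness we have two rules:
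\begin{itemize}
\item[(a)] deleting a point to the left of $q$ from a member of $\hg_j^0$ gives a member of $\hg_j^1$;
\item[(b)] adding a point to the right of $q$ to a member of $\hg_j^1$ gives a member of $\hg_j^0$.
\end{itemize}

Let $j\ge2$. By (a), each set of level less than $a_j$ missing from $\hg_j^1$ extends, by a point of $X$, to at least $c\ell$ sets missing from $\hg_j^0$. Each of these arises at most $|X|$ times. By (b), each member of $\hg_j^1$ of level greater than $a_j$ extends, by a point of $Y$, to at least $cm$ members of $\hg_j^0$. Each of these arises at most $|Y|$ times. So, up to $o(\pi_j(a_j))$ sets, $\hg_j^1$ is the ball of radius $a_j-1$ together with some fraction $h_j$ of level $a_j$.

Similarly, delete a point of $Y$ from the sets of level at most $a_1$ missing from $\hg_1^0$. Delete a point of $X$ from its members of level greater than $a_1+1$. The same count shows that, up to $o(\pi_1(a_1))$ sets, $\hg_1^0$ is the ball of radius $a_1$ together with some fraction $h_1$ of level $a_1+1$.

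We first use the lower bound for the radii. Write $x=x_0$, $y=y_0$ and $\lambda=e^{\mu_0}$. Counting $q$ with the right part, we have
\begin{align*}
|\hg_1|&=\Pi_1(a_1)+\big((1-y)\lambda h_1+o(1)\big)\pi_1(a_1),\\
|\hg_j|&=\Pi_j(a_j)-\big(y(1-h_j)+o(1)\big)\pi_j(a_j)\qquad(j\ge2).
\end{align*}
Define $d_j\in[0,1]$ by $\lambda^{d_1}=1+(\lambda-1)h_1$ and $\lambda^{1-d_j}=1+(\lambda-1)h_j$ for $j\ge2$. Lemma \ref{lem-local}(ii) gives
\begin{align*}
u_1(\ell')-a_1&\le d_1\big(1-\omega(y,-\mu_0d_1)\big)+o(1),\\
u_j(\ell')-a_j&\le-d_j\,\omega(y,-\mu_0d_j)+o(1)\qquad(j\ge2).
\end{align*}
All these values of $\omega$ are at least $\omega(y,-\mu_0)=1/r$. Since $B(\ell')\ge-o(1)$, we obtain $\sum_{j\ge2}(d_1-d_j)\ge-o(1)$. Put $R_j=(1-h_1)(1-h_j)-\lambda h_1h_j$. Then $\lambda^{d_1-d_j}=1-(1-1/\lambda)R_j$, so $d_1-d_j\le-R_j/f'(0)$. Hence
\begin{equation}\label{eq-R}
\sum_{j\ge2}R_j\le o(1).
\end{equation}

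Next fix $j\ge2$ and give $q$ to $\hg_j$ instead of $\hg_1$. Choose $r$ random sets of the corresponding sizes, with levels $a_1+1,a_2,\ldots,a_r$, that are pairwise disjoint on $X$ and cover $Y$. On $Y$ we proceed as follows. The first and the $j$-th set are independent extensions of disjoint cores, and the other $r-2$ sets cover the points outside these two cores. The $r$ sizes on $Y$ are $(y+o(1))|Y|$ and add up to at least $|Y|$. So by \eqref{eq-odds} we can use cores of density at most $\sqrt{xy}+o(1)$.

Together with $q$ these sets miss only $t-1$ points. The other $r-2$ sets belong to their families with probability $1-o(1)$. So the first and the $j$-th set belong to $\hg_1^0$ and $\hg_j^1$ simultaneously with probability $o(1)$. Since $(\od\sqrt{xy})^2\le\od x\od y$, this pair has $\varrho\le\od x+o(1)$. By \eqref{eq-odds}, $\lambda(\od x)^2=\od x\od y\le1/4$. Lemma \ref{lem-corr}(i) now gives
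\[
\lambda h_1h_j\le\tfrac14(1-h_1)(1-h_j)+o(1).
\]

Together with \eqref{eq-R}, this shows that $(1-h_1)(1-h_j)$ and $h_1h_j$ are $o(1)$ for all $j\ge2$. There are two possibilities. If $h_1=o(1)$, then $h_j=1-o(1)$ for all $j\ge2$. The families then have loss $o(1)$ with respect to the balls on $X$ of radii $a_1,\ldots,a_r$. Otherwise $h_1=1-o(1)$ and $h_j=o(1)$ for all $j\ge2$. The same then holds for the balls on $X\cup\{q\}$ of radii $a_1+1,a_2,\ldots,a_r$.

By shiftedness, replacing $X$ or $X\cup\{q\}$ by the initial segment of the same size does not increase the loss. By \eqref{eq-tight}, Lemma \ref{lem-split} and Theorem \ref{thm-chain}(i), the result is a frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take an extremal family, and let $\hg\subset\binom{[n]}{n-k}$ be the shifted family given by Proposition \ref{prop-shift}. Put $\theta=0$ and $m=n-\ell$. Choose $\ell=\ell_0(1+O(D^3/t))$ with $\ell\equiv t\pmod r$ so that \eqref{eq-track} holds for $Q=D^3$.

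The ball of radius $i=(\ell-t)/r$ consists of the complements of the members of $\ha_i$. So $\hg$ has a shifted subfamily $\hg'$ of the same size as this ball. By Lemma \ref{lem-local}(ii), $\hg'$ has radius $i+o(1)$. Since $r(n-k)=n-t+s$, the $r$ families $\hg',\ldots,\hg'$ form a system to which Theorem \ref{thm-chain} applies.

By Lemma \ref{lem-last}, the last system of the resulting sequence has a frame with $L\le\eta$. If a system of the sequence has such a frame, then so does the preceding one, by Lemmas \ref{lem-tight} and \ref{lem-back}. No errors accumulate, because the induction hypothesis is only $L\le\eta$.

So the first system has a frame with $L\le\eta$. Its $r$ families are equal, and hence by \eqref{eq-tight} all $a_j$ equal the same integer $a$. Thus $\ell'=t+ra$, and the ball of this frame consists of the complements of the members of $\ha_a$.

Enlarging $\hg'$ to $\hg$ does not increase the loss. By Lemma \ref{lem-exact}, the number of members of $\hg$ outside the ball is at most half the number of sets of the ball missing from $\hg$. Since $|\hg|\ge|\ha_a|$, both numbers are zero. This proves \eqref{eq-conj}.

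Finally we reverse the shifts. Ma \cite[Lemma 3.2]{Ma} proved the following for $r\ge3$ and $t+(r-1)a<k\le(r-1)n/r$. If a shift turns an $r$-wise $t$-intersecting family of $k$-sets into a copy of $\ha_a$, then the family was already such a copy. In our case $k-t-(r-1)a=(1-y_0+o(1))(n-\ell')>0$. So the original family is isomorphic to $\ha_a$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm-main} does not settle Conjecture \ref{conj} completely. For fixed $r$ it leaves the finitely many values $t<t_0$. For each larger $t$ it leaves the pairs $(n,k)$ with $n>te^{t^\gamma}$ and $k/n$ within $e^{-t^\gamma}$ of $1-1/r$. We have made no attempt to estimate $t_0$ or $\gamma$. In particular, the case $r=3$, $t=2$ singled out in \cite{FW26} is not covered.

The assumption $n\le s\exp(t^\gamma)$ serves only to make $\log\ell$ small compared with $t$. It enters in the choice of $T$, in Lemma \ref{lem-rough}, and in the union bound over dyadic scales in Proposition \ref{prop-descent}. To remove it by this method one would have to control systems in which the $r$ radii are very unequal.

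Frankl and Kupavskii \cite{FK} conjectured that \eqref{eq-conj} also holds for $1\le s<t$. The case $s=1$ is the Erd\H{o}s Matching Conjecture, recently proved for large $n$ in \cite{EMC}. It would be interesting to extend Theorem \ref{thm-main} to the values of $s$ in between.

\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede, L. H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.
\bibitem{BH} F. Barthe, N. Huet, On Gaussian Brunn--Minkowski inequalities, Studia Math. 191 (2009), 283--304.
\bibitem{Bob} S. G. Bobkov, An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space, Ann. Probab. 25 (1997), 206--214.
\bibitem{BL} B. Bollob\'as, I. Leader, Isoperimetric inequalities and fractional set systems, J. Combin. Theory Ser. A 56 (1991), 63--74.
\bibitem{Bor} C. Borell, Inequalities of the Brunn--Minkowski type for Gaussian measures, Probab. Theory Related Fields 140 (2008), 195--205.
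\bibitem{CLL} F. Chang, H. Liu, M. Liu, A sharp $p$-biased product bound for $r$-cross-intersecting families, arXiv:2606.15618.
\bibitem{EKL} D. Ellis, N. Keller, N. Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry, J. Eur. Math. Soc. 21 (2019), 3857--3902.
\bibitem{Fel} W. Feller, Generalization of a probability limit theorem of Cram\'er, Trans. Amer. Math. Soc. 54 (1943), 361--372.
\bibitem{FKMW} Y. Filmus, G. Kindler, E. Mossel, K. Wimmer, Invariance principle on the slice, arXiv:1504.01689.
\bibitem{F76} P. Frankl, On Sperner families satisfying an additional condition, J. Combin. Theory Ser. A 20 (1976), 1--11.
\bibitem{F77} P. Frankl, Extremal set systems, Ph.D. thesis, Hungarian Academy of Sciences, 1977.
\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, Cambridge Univ. Press, 81--110.
\bibitem{F91} P. Frankl, Shadows and shifting, Graphs Combin. 7 (1991), 23--29.
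\bibitem{FK} P. Frankl, A. Kupavskii, Beyond the Erd\H{o}s Matching Conjecture, European J. Combin. 95 (2021), 103338.
\bibitem{FW25} P. Frankl, J. Wang, On $r$-wise $t$-intersecting uniform families, Combinatorica 45 (2025), Paper 44.
\bibitem{FW26} P. Frankl, J. Wang, The exact Erd\H{o}s--Ko--Rado Theorem for 3-wise $t$-intersecting uniform families, arXiv:2603.07991.
\bibitem{FWYZ} P. Frankl, J. Wang, Y. Yang, Y. Zhang, The maximum size of an $r$-wise $t$-intersecting family, arXiv:2612.26851.
\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, Ann. Probab. 3 (1975), 100--118.
\bibitem{EMC} E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin, G. Sokolov, N. Terekhov, A. Tian, The Erd\H{o}s matching conjecture for large $n$, arXiv:2612.23446.
\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131.
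\bibitem{KS} A. Kupavskii, Y. Shubin, A unified complete $t$-intersection theorem for multiply intersecting families, arXiv:2612.36093.
\bibitem{LY} T.-Y. Lee, H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, Ann. Probab. 26 (1998), 1855--1873.
\bibitem{Ma} Y. Ma, The Erd\H{o}s--Frankl conjecture on multiple intersections in the Boolean cube, arXiv:2612.29659.
\bibitem{MZ} D. M. Mason, H. H. Zhou, Quantile coupling inequalities and their applications, Probab. Surv. 9 (2012), 439--479.
\bibitem{VM} V. A. Vatutin, V. G. Mikhailov, Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles, Theory Probab. Appl. 27 (1983), 734--743.
\end{thebibliography}

\end{document}
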